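\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Sl}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[Absence of finite-energy nonlinear BICs]{Absence of finite-energy nonlinear bound states in the continuum in metascreens}
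\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves that a Kerr nonlinearity cannot trap a time-harmonic wave of finite energy in an open periodic metascreen. The result holds in dimensions two and three, for arbitrary geometry, contrast and amplitude, at every frequency outside a discrete set determined by the linear screen. We first use the absence of radiation to continue the Floquet-transformed problem across the Rayleigh thresholds in several different ways. We then combine resolvent estimates for these continuations with the cubic order of the nonlinearity. This shows that a non-radiating state decays exponentially along the screen, which forces it to vanish. Finally, we construct solitons localized along high-contrast metascreens at subwavelength frequencies. All of them radiate. For a symmetric resonator, we obtain solitons near a band edge whose radiation is nonzero but smaller than every power of their amplitude.
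\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A bound state in the continuum (BIC) is a wave that stays confined although its frequency allows it to radiate \cite{Hsu}. Periodic screens of resonators are a principal source of such waves. Ammari and Gao \cite{AG} recently proved that the symmetry-protected BICs of a high-contrast acoustic metascreen persist under a Kerr nonlinearity. These states are confined only in the direction normal to the screen. They are periodic along it, and their total energy is infinite.

Nonlinearity is the natural mechanism for confining a wave in the remaining directions. In a periodic medium, it produces gap solitons \cite{dSS}, whose existence is a theorem when the medium fills the whole space \cite{AL,Pankov}. For crystals of subwavelength resonators, Ammari and Qiu \cite{AQ} constructed gap solitons of the nonlinear capacitance equation and showed that they approximately solve the continuous problem. The passage between the discrete and continuous problems is studied further in \cite{AT}.

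These constructions use a gap in the spectrum, and an open screen has none: the surrounding medium radiates at every frequency. A soliton of finite energy on a screen would thus be a BIC confined in all directions. Nonlinear states embedded in a continuum are known in other systems, where finitely many radiation amplitudes have to be cancelled \cite{CMYK,BS}, or where parity decouples the state from a guided band \cite{Yang}. This raises the question of whether some geometry, symmetry or amplitude allows a Kerr metascreen to hold a wave of finite energy without loss.

The classical theorems on embedded eigenvalues do not answer it. Those of Kato \cite{Kato} and Koch and Tataru \cite{KT} require the potential to decay, which a screen does not do. For stratified media, bound states can be excluded when the perturbation is compactly supported: a Fourier transform of the field is then analytic, and it vanishes on the propagating frequencies \cite{Weder,BDHC}. Analytic Floquet transforms also underlie the results of \cite{KV,FK,HR} on periodic operators and their strongly localized perturbations. In the scattering theory of \cite{Kirsch} for open periodic waveguides, the absence of bound states is an assumption. In the nonlinear problem, the perturbation is $\sigma|u|^2$. It is not compactly supported, and a priori it is only integrable. Moreover, the Green function of a screen typically decays only algebraically along the screen, even in a gap between guided bands. The Floquet transform of $u$ is therefore not known to be analytic.

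\subsection{Main results}

We consider the Kerr equation \eqref{eq:main} for a periodic screen in $\R^2$ or $\R^3$, with no quasiperiodicity imposed on the field. Our main result, Theorem~\ref{thm:main}, is the following.

\smallskip
\emph{There is a discrete set $\mathcal E\subset(0,\infty)$, depending only on the linear screen, such that at every frequency $\omega\notin\mathcal E$ the only solution of finite energy is $u=0$.}
\smallskip

There is no restriction on the shapes of the resonators, the contrast, the amplitude, or the sign of the nonlinearity. The frequency may lie in a guided band, in a gap, or above any number of diffraction thresholds. The same conclusion holds for every solution that is square integrable near the screen and does not radiate. In particular, there is no branch of finite-energy solitons along which the frequency varies. To our knowledge, this is the first such theorem for a nonlinear open periodic structure. The frequencies in $\mathcal E$, such as band edges, are not covered.

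The proof shows that a non-radiating state decays exponentially along the screen. The final step is then the analyticity argument of \cite{Weder,BDHC}. The decay rests on two observations. First, the propagating Rayleigh coefficients of the state vanish, so the Dirichlet-to-Neumann (DtN) symbol can be changed freely on them. This gives several holomorphic continuations of the same equation across a threshold. For all but finitely many complex directions, at least one of them is invertible in each region that we need; see Lemma~\ref{lem:general}. Second, the solutions of the different continuations nearly coincide, by the two-constants theorem. They can therefore be joined along a single contour. If $\mu(R)$ is the size of the state beyond distance $R$, we obtain
\[
\mu(2R)\le C\bigl(\mu(R)^{2.7}+e^{-cR}\bigr).
\]
The exponent exceeds $2$ because the nonlinearity is cubic, and this yields exponential decay. The choice of the set $\mathcal E$ follows the stratification idea of G\'erard and Nier \cite{GN}, and Lemma~\ref{lem:mourre} is an estimate of Mourre type \cite{Mourre}. The Gaussian localization is borrowed from analytic microlocal analysis \cite{Sj}.

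Finally, we show that the nonlinearity does localize waves along the screen. For high contrast and either sign of the Kerr coefficient, Theorem~\ref{thm:solitons} gives exact solitons at every frequency in an interval above the subwavelength bands. Its proof uses the dual variational method of \cite{AL,EW}. By the main theorem, each of these solitons radiates and is sustained by an incoming wave. Theorem~\ref{thm:beyond} gives a family whose radiation is nonzero but smaller than every power of the amplitude. For this family, the obstruction is invisible at every order of a small-amplitude expansion, as in the breather problem of Segur and Kruskal \cite{SK}; see also \cite{Boyd}.

\subsection{Outline}

Section~\ref{sec:setting} formulates the problem, applies the Floquet transform and defines the exceptional frequencies. Section~\ref{sec:resolvent} contains the linear estimates. In Section~\ref{sec:absence}, we prove the decay of non-radiating states and the main theorem. Section~\ref{sec:solitons} constructs radiating solitons. Three auxiliary arguments are collected in the appendices.

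\subsection{Notation}

Let $d\in\{2,3\}$ and $n:=d-1$, and write $x=(x_\ell,x_d)\in\R^n\times\R$. We set
\[
\Lambda:=L\mathbb Z^n,\qquad \Lambda^*:=(2\pi/L)\mathbb Z^n,\qquad Y:=[-L/2,L/2]^n,\qquad Y^*:=[-\pi/L,\pi/L]^n,
\]
\[
\Omega:=Y\times\R,\qquad \Omega_h:=Y\times(-h,h),\qquad \Sl:=\R^n\times(-h,h).
\]
The resonators $D_1,\dots,D_N$ are connected open sets with $C^2$ boundaries. Their closures are disjoint and lie in the interior of $\Omega_h$. We write $D:=\bigcup_jD_j$ and $\cD:=D+\Lambda$.

For a function $u$ and $m\in\Lambda$, let $u_m(x):=u(x_\ell+m,x_d)$ for $x\in\Omega_h$. The partial Fourier transform is $\widetilde u(\xi,x_d):=\int_{\R^n}u\,e^{-\ii\xi\cdot x_\ell}dx_\ell$. Inner products are linear in the first entry. The product $\zeta\cdot\zeta'$ on $\C^n$ is bilinear. For an operator $A$, we put $\Im A:=(A-A^*)/2\ii$. Square roots are principal, and $t_+:=\max(t,0)$. The constants $c,C>0$ may change from line to line.

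\section{Problem setting and preliminaries}\label{sec:setting}

In this section, we define the states under study, reduce the equation to a family of problems on one period cell, and specify the frequencies that are excluded.

\subsection{Problem formulation}

We choose units in which the density $\rho$ and the bulk modulus $\kappa$ equal $1$ outside $\cD$. In $\cD$, we have $\rho=\delta$ and $\kappa=\delta c_b^2$, where $\delta,c_b>0$ are arbitrary. The Kerr coefficient $\sigma\in L^\infty(\R^d;\C)$ vanishes outside $\cD$ and need not be periodic. For $\omega>0$, we study weak solutions $u\in H^1_{\rm loc}(\R^d)$ of
\begin{equation}\label{eq:main}
\nabla\cdot\Bigl(\frac1\rho\nabla u\Bigr)+\frac{\omega^2}{\kappa}\bigl(u+\sigma|u|^2u\bigr)=0\qquad\text{in }\R^d .
\end{equation}
This is the equation of \cite{AG}, including its transmission conditions.

\begin{definition}[Localized and non-radiating states]
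A solution of \eqref{eq:main} is a \emph{localized state} if
\[
\sup_{H\in\R}\|u\|_{H^1(\R^n\times(H,H+1))}<\infty .
\]
It is \emph{non-radiating} if, in addition, $\widetilde u(\xi,x_d)=0$ for a.e. $|\xi|<\omega$ and all $|x_d|\ge h$. It has \emph{finite energy} if $u\in H^1(\R^d)$.
\end{definition}

For $|x_d|\ge h$, a localized state satisfies $\partial_d^2\widetilde u=(|\xi|^2-\omega^2)\widetilde u$. The uniform bound excludes growing solutions, so
\begin{equation}\label{eq:evan}
\widetilde u(\xi,x_d)=\widetilde u(\xi,\pm h)\,e^{-\sqrt{|\xi|^2-\omega^2}\,(|x_d|-h)},\qquad |\xi|>\omega,\quad \pm x_d\ge h .
\end{equation}
For $|\xi|<\omega$, the function $\widetilde u$ is a combination of the two waves $e^{\pm\ii\sqrt{\omega^2-|\xi|^2}|x_d|}$. We call the state \emph{outgoing} if only the plus sign occurs. No nonzero combination is square integrable on a half-line. Hence, every solution of finite energy is a non-radiating localized state.

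On $H^1(\Sl)$, define the Hermitian form
\[
\mathfrak a(u,w):=\int_{\Sl}\Bigl(\frac1\rho\nabla u\cdot\nabla\overline w-\frac{\omega^2}\kappa u\overline w\Bigr)dx+\frac1{(2\pi)^n}\sum_\pm\int_{\R^n}(|\xi|^2-\omega^2)_+^{1/2}\,\widetilde u(\xi,\pm h)\overline{\widetilde w(\xi,\pm h)}\,d\xi .
\]
By \eqref{eq:evan} and Green's formula, a non-radiating state satisfies
\begin{equation}\label{eq:weak}
\mathfrak a(u,w)=\int_\Sl F\overline w\,dx\quad\text{for all }w\in H^1(\Sl),\qquad F:=\omega^2\kappa^{-1}\sigma|u|^2u .
\end{equation}
We write $\|u_m\|$ for the norm in $H^1(\Omega_h)$ and $\|F_m\|$ for the norm in $L^2(\Omega_h)$. Since $H^1(\Omega_h)\subset L^6(\Omega_h)$,
\begin{equation}\label{eq:cubic}
\sum_{m}\|u_m\|^2<\infty,\qquad \|F_m\|\le C\|u_m\|^3 .
\end{equation}

\subsection{Floquet reduction}

Let $\cH\subset H^1(\Omega_h)$ be the subspace of functions that are periodic in $x_\ell$. For $\zeta\in\C^n$, let $E(\zeta)$ denote multiplication by $e^{\ii\zeta\cdot x_\ell}$. The Floquet transform and its inverse are
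\begin{equation}\label{eq:floquet}
\widehat u(\alpha):=E(-\alpha)\sum_{m\in\Lambda}u_me^{-\ii\alpha\cdot m}\in\cH,\qquad u_m=\frac1{|Y^*|}\int_{Y^*}E(\alpha)\widehat u(\alpha)e^{\ii\alpha\cdot m}d\alpha .
\end{equation}
The last integrand is $\Lambda^*$-periodic. Define $\iota:L^2(\Omega_h)\to\cH$ by $\langle\iota g,w\rangle_\cH=\int g\overline w$, and put $f(\alpha):=\iota\widehat F(\alpha)$. For $\eta\in\Lambda^*$, set
\[
t_\eta(\zeta):=(\zeta+\eta)\cdot(\zeta+\eta)-\omega^2,\qquad T_\eta w:=|Y|^{-1/2}\Bigl(\int_Yw(x_\ell,\pm h)e^{-\ii\eta\cdot x_\ell}dx_\ell\Bigr)_\pm\in\C^2 .
\]
Then $T_\eta\widehat u(\alpha)=|Y|^{-1/2}(\widetilde u(\alpha+\eta,\pm h))_\pm$. We define bounded operators on $\cH$ by
\begin{align*}
\langle A^0(\zeta)w,w'\rangle&:=\int_{\Omega_h}\Bigl(\frac1\rho(\nabla+\ii\zeta)w\cdot(\nabla-\ii\zeta)\overline{w'}-\frac{\omega^2}\kappa w\overline{w'}\Bigr)dx,\\
A(\alpha)&:=A^0(\alpha)+\sum_{\eta\in\Lambda^*}t_\eta(\alpha)_+^{1/2}\,T_\eta^*T_\eta,\qquad\alpha\in\R^n,
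\end{align*}
where $\zeta$ is identified with $(\zeta,0)$. The series converges strongly by the trace theorem. The operator $A(\alpha)$ is self-adjoint and norm-continuous in $(\alpha,\omega)$. It is the sum of a coercive and a compact operator, so it is Fredholm of index zero. By Parseval's identity, the $A(\alpha)$ are the fibres of $\mathfrak a$. Thus, a non-radiating state satisfies, for a.e. $\alpha$,
\begin{equation}\label{eq:fibre}
A(\alpha)\widehat u(\alpha)=f(\alpha),\qquad T_\eta\widehat u(\alpha)=0\quad\text{whenever }t_\eta(\alpha)<0 .
\end{equation}

\subsection{Regular frequencies}

Fix $\alpha_0\in Y^*$. The orders at a Rayleigh threshold form the finite set $J:=\{\eta:t_\eta(\alpha_0)=0\}$. The operator
\[
B(\zeta):=A^0(\zeta)+\sum_{\eta:\ t_\eta(\alpha_0)>0}\sqrt{t_\eta(\zeta)}\,T_\eta^*T_\eta
\]
is holomorphic near $\alpha_0$ and self-adjoint for real $\zeta$. For real $\alpha$ near $\alpha_0$,
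\[
A(\alpha)=B(\alpha)+\sum_{\eta\in J}t_\eta(\alpha)_+^{1/2}T_\eta^*T_\eta .
\]
We write $\partial_vB$ for the derivative of $B$ at $\alpha_0$ along $v$, and we set
\[
K:=\ker A(\alpha_0),\qquad K_0:=\{w\in K:T_\eta w=0\text{ for all }\eta\in J\}.
\]

\begin{definition}[Regular frequency]\label{def:regular}
A unit vector $v\in\R^n$ is a \emph{Mourre direction} at $\alpha_0$ if
\[
(\alpha_0+\eta)\cdot v>0\quad\text{for }\eta\in J,\qquad \langle\partial_vB\,w,w\rangle>0\quad\text{for }w\in K_0\setminus\{0\}.
\]
The frequency $\omega$ is \emph{regular} if there is a Mourre direction at every $\alpha_0\in Y^*$. The set of all other positive frequencies is denoted by $\mathcal E$.
\end{definition}

Since $K_0$ is finite-dimensional, the Mourre directions at $\alpha_0$ form an open subset of the unit sphere.

\begin{remark}\label{rem:gap}
If $J=\emptyset$ and $\dim K=1$, the condition says that the band through $(\alpha_0,\omega)$ has nonzero group velocity. If $\omega<\pi/L$, then $J$ has at most one element. Hence, such a frequency is regular whenever $A(\alpha)$ is invertible for all $\alpha$.
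\end{remark}

The next statement is proved in Appendix~\ref{app:proofs}.

\begin{proposition}[Discreteness of the exceptional set]\label{prop:discrete}
The set $\mathcal E$ meets every compact subset of $(0,\infty)$ in finitely many points.
\end{proposition}

\section{Resolvent estimates at complex Bloch parameters}\label{sec:resolvent}

Throughout this section, $\omega$ is regular and $\alpha_0$ is fixed. We first introduce the continuations of \eqref{eq:fibre}. We then estimate their inverses, sharply in Mourre directions and more coarsely in general directions.

\subsection{Continuations across the thresholds}

Let $\theta\in\R^n$ be a unit vector with $(\alpha_0+\eta)\cdot\theta\ne0$ for all $\eta\in J$. We consider
\[
\zeta=\alpha+\ii\tau\theta,\qquad\alpha=\alpha_0+a,\qquad\tau>0,
\]
with $a$ real and $|a|+\tau$ small. Then
\[
t_\eta(\zeta)=t_\eta(\alpha)-\tau^2+2\ii\tau(\alpha+\eta)\cdot\theta
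\]
is not real for $\eta\in J$. For each subset $I\subset J$, define
\begin{equation}\label{eq:AI}
A_I(\zeta):=B(\zeta)+\sum_{\eta\in J}b_\eta(\zeta)T_\eta^*T_\eta,\qquad
b_\eta:=\begin{cases}\sqrt{t_\eta},&\eta\notin I,\\ \sqrt{-t_\eta},&\eta\in I.\end{cases}
\end{equation}
This family is holomorphic along the complex lines parallel to $\theta$, and it extends continuously to $\tau=0$. We denote the boundary value by $A_I(\alpha)$. Being close to $A(\alpha_0)$, each $A_I(\zeta)$ is Fredholm of index zero.

The coefficient of $T_\eta^*T_\eta$ plays no role in \eqref{eq:fibre} where $t_\eta<0$. Consequently, a non-radiating state satisfies
\begin{equation}\label{eq:freedom}
A_I(\alpha)\widehat u(\alpha)=f(\alpha)\qquad\text{wherever }t_\eta(\alpha)<0\text{ for all }\eta\in I .
\end{equation}
For $I=\emptyset$, this holds on a full neighbourhood of $\alpha_0$.

We have $2\Re b_\eta\,|\Im b_\eta|=|\Im t_\eta|\asymp\tau$ and $|b_\eta|=|t_\eta|^{1/2}$. Therefore,
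\begin{equation}\label{eq:b}
\Re b_\eta\ge c\tau|t_\eta(\zeta)|^{-1/2},\qquad|\Im b_\eta|\ge c\tau|t_\eta(\zeta)|^{-1/2},\qquad |t_\eta(\zeta)|\le C(|a|+\tau).
\end{equation}
For $\eta\notin I$, the sign of $\Im b_\eta$ is that of $(\alpha_0+\eta)\cdot\theta$. Finally, $B(\zeta)^*=B(\overline\zeta)$ gives
\begin{equation}\label{eq:ImB}
\Im B(\zeta)=\tau\,\partial_\theta B+\mathcal O\bigl(\tau(|a|+\tau)\bigr).
\end{equation}

\subsection{Mourre directions}

\begin{lemma}[Estimates in a Mourre direction]\label{lem:mourre}
Let $v$ be a Mourre direction and $\theta=\pm v$. There is $r>0$ such that, for $|a|<r$ and $0<\tau<r$, the inverse $\mathcal R:=A_\emptyset(\zeta)^{-1}$ exists and satisfies
\begin{equation}\label{eq:mourre}
\|\mathcal R\|\le C/\tau,\qquad\mp\Im\mathcal R\ge-C\tau,\qquad\|\mathcal RT_\eta^*\|\le C\bigl(\tau|\Im b_\eta|\bigr)^{-1/2}\quad(\eta\in J).
\end{equation}
\end{lemma}

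\begin{proof}
The nonnegative Fredholm operator $A(\alpha_0)^2+\sum_JT_\eta^*T_\eta$ has kernel $K_0$, on which $\partial_vB$ is positive definite. Hence, for some large $C_1$,
\[
\langle\partial_vB\,w,w\rangle+C_1\|A(\alpha_0)w\|^2+C_1\sum_J|T_\eta w|^2\ge c\|w\|^2,\qquad w\in\cH .
\]
For small $r$, \eqref{eq:b} gives $\pm\Im b_\eta\ge2C_1\tau$. Also, $\|A(\alpha_0)w\|^2\le2\|A_\emptyset(\zeta)w\|^2+Cr\|w\|^2$. Together with \eqref{eq:ImB}, these bounds yield, after decreasing $r$,
\[
\pm\Im\langle A_\emptyset(\zeta)w,w\rangle\ge c\tau\|w\|^2+\frac12\sum_J|\Im b_\eta|\,|T_\eta w|^2-C\tau\|A_\emptyset(\zeta)w\|^2 .
\]
It follows that $\|w\|\le C\tau^{-1}\|A_\emptyset(\zeta)w\|$. Since the index is zero, this proves invertibility and the first bound. Taking $w=\mathcal Rg$ gives the second. For $w=\mathcal RT_\eta^*g$, the left-hand side is at most $|g|\,|T_\eta w|$. Young's inequality then gives $\tau\|w\|^2\le C|g|^2/|\Im b_\eta|$, which is the third bound.
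\end{proof}

\subsection{General directions}

The Mourre directions may fill only a narrow cone, and we shall need two orthogonal directions when $n=2$. Let $\mathcal L(a)$ be the compression of $\partial_aB$ to $K_0$, extended linearly to complex $a$. For a Mourre direction $v$, the form $\mathcal L(v)$ is positive definite. Since $n\le2$, the whole family is spanned by $\mathcal L(v)$ and at most one other Hermitian form. It can thus be diagonalized simultaneously: in a suitable basis of $K_0$, the form $\mathcal L(a)$ has matrix
\[
\operatorname{diag}\bigl(\lambda_1(a),\dots,\lambda_{\dim K_0}(a)\bigr),
\]
where the $\lambda_i$ are real linear forms. We call the $\lambda_i$, together with the forms $a\mapsto(\alpha_0+\eta)\cdot a$ for $\eta\in J$, the \emph{characteristic forms}. All of them are positive at $v$. A unit vector $\theta$ is \emph{admissible} if no characteristic form vanishes at $\theta$. This excludes finitely many directions, and none if $n=1$.

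\begin{lemma}[Estimates in an admissible direction]\label{lem:general}
Let $\theta$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item For every $\vartheta>0$, there are $r,C>0$ such that
\[
\|A_\emptyset(\alpha_0+a+\ii\tau\theta)^{-1}\|\le C/\tau\qquad\text{for }0<\tau\le r\text{ and }\vartheta|a|\le\tau .
\]
\item There are $c_0\in(0,1/2)$ and $C>0$ with the following property. For each real $a$ with $0<|a|<c_0$, there is a set $I(a)\subset J$ such that, whenever $|a'-a|\le c_0|a|$ and $0<\tau\le c_0|a|$,
\[
t_\eta(\alpha_0+a')<0\quad\text{for }\eta\in I(a),\qquad\|A_{I(a)}(\alpha_0+a'+\ii\tau\theta)^{-1}\|\le C/\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), fix a unit vector $e\in\R^n$ and put $I:=\{\eta\in J:(\alpha_0+\eta)\cdot e<0\}$. Then $t_\eta(\alpha_0+a)<0$ for $\eta\in I$ if $|a|$ is small and $a/|a|$ is close to $e$. By compactness of the unit sphere, it suffices to prove the bound for $A_I(\alpha_0+a+\ii\tau\theta)$ when, in addition, $\tau/|a|$ is small. For (i), put $I:=\emptyset$.

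Suppose that the bound fails. Since the index is zero, there are sequences $a,\tau$ and unit vectors $w$, whose index we suppress, such that
\[
\eps:=|a|+\tau\to0,\qquad\|A_I(\zeta)w\|=o(\tau),\qquad(a,\tau)/\eps\to(a_\infty,\tau_\infty).
\]
In case (i), $\tau_\infty>0$. In case (ii), $(a_\infty,\tau_\infty)=(e,0)$.

\step{Step 1: Energy identities.}
Since $b_\eta=\mathcal O(\eps^{1/2})$, \eqref{eq:AI} gives
\begin{equation}\label{eq:N}
\|A(\alpha_0)w\|\le C\eps+C\eps^{1/2}\sum_J|T_\eta w|.
\end{equation}
The operator $A(\alpha_0)$ is bounded below on $K^\perp$. Hence, a subsequence of $w$ converges to a unit vector $w_\infty\in K$, and
\begin{equation}\label{eq:quad}
|\langle A(\alpha_0)w,w\rangle|\le C\|A(\alpha_0)w\|^2=\mathcal O(\eps).
\end{equation}
The real and imaginary parts of $\langle A_I(\zeta)w,w\rangle=o(\tau)$ read
\begin{align}
\sum_J\Re b_\eta\,|T_\eta w|^2&=-\langle A(\alpha_0)w,w\rangle-\langle\partial_aB\,w,w\rangle+o(\eps),\label{eq:R}\\
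\sum_J\Im b_\eta\,|T_\eta w|^2&=-\tau\langle\partial_\theta B\,w,w\rangle+o(\tau).\label{eq:I}
\end{align}

\step{Step 2: The limit belongs to $K_0$.}
In case (ii), call $\eta\in J$ tangential if $(\alpha_0+\eta)\cdot e=0$. Call all other orders, and all orders in case (i), transversal. For transversal $\eta$,
\begin{equation}\label{eq:trans}
\Re b_\eta\ge c\eps^{1/2},\qquad|\Im b_\eta|\le C\tau\eps^{-1/2}.
\end{equation}
Indeed, the first bound follows from \eqref{eq:b} in case (i). In case (ii), the choice of $I$ makes $b_\eta^2/\eps$ converge to a positive number. The second bound follows from $2\Re b_\eta|\Im b_\eta|\asymp\tau$. All terms on the left of \eqref{eq:R} are nonnegative, so $|T_\eta w|^2=\mathcal O(\eps^{1/2})$ for transversal $\eta$. These orders therefore contribute $\mathcal O(\tau)$ to \eqref{eq:I}.

In case (ii), the characteristic forms that vanish at $e$ are proportional, because $n\le2$. They are all positive at $v$, so they have a common sign $\varsigma$ at $\theta$. If there is no such form, put $\varsigma:=1$. A tangential order does not belong to $I$. Thus, \eqref{eq:b} gives
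\begin{equation}\label{eq:tang}
\varsigma\Im b_\eta\ge c\tau\eps^{-1/2}\qquad\text{for tangential }\eta .
\end{equation}
By \eqref{eq:I}, we obtain $|T_\eta w|^2=\mathcal O(\eps^{1/2})$ for these orders as well. Hence, $w_\infty\in K_0$.

\step{Step 3: The limiting equation.}
Pair $A_I(\zeta)w$ with a vector of $K_0$. The contributions of $A(\alpha_0)$ and of $T_\eta^*T_\eta$, $\eta\in J$, vanish. Dividing by $\eps$ and passing to the limit, we find
\[
\mathcal L(a_\infty+\ii\tau_\infty\theta)w_\infty=0 .
\]
In case (i), every $\lambda_i(a_\infty+\ii\tau_\infty\theta)$ has nonzero imaginary part. This is a contradiction.

In case (ii), we have $\mathcal L(e)w_\infty=0$, so $\langle\partial_aB\,w,w\rangle=o(\eps)$. By Step 2, \eqref{eq:N} and \eqref{eq:quad}, we also have $\langle A(\alpha_0)w,w\rangle=\mathcal O(\eps^{3/2})$. The right-hand side of \eqref{eq:R} is thus $o(\eps)$. By \eqref{eq:trans}, the transversal orders contribute only $o(\tau)$ to \eqref{eq:I}. In view of \eqref{eq:tang}, it follows that
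\[
\varsigma\langle\mathcal L(\theta)w_\infty,w_\infty\rangle\le0 .
\]
However, $\ker\mathcal L(e)$ is spanned by the basis vectors with $\lambda_i(e)=0$, and for these $\varsigma\lambda_i(\theta)>0$. This contradiction completes the proof.
\end{proof}

\section{Absence of non-radiating states in general configurations}\label{sec:absence}

Let $\omega$ be regular and let $u$ be a non-radiating localized state. We set
\[
\mu(R):=\sup_{|m|\ge R}\|u_m\| .
\]
We show that $\mu$ decays faster than every power, then that it decays exponentially, and finally that it vanishes. Constants may depend on $u$, but not on $R$.

\subsection{Polynomial decay}

\begin{proposition}[Decay faster than every power]\label{prop:poly}
For every $k\ge1$, we have $\mu(R)=\mathcal O(R^{-k})$ as $R\to\infty$.
\end{proposition}

\begin{proof}
At each $\alpha_0\in Y^*$, choose a basis $v^1,\dots,v^n$ of Mourre directions and a ball on which Lemma~\ref{lem:mourre} holds for all $\theta=\pm v^i$. By compactness, there are finitely many smooth functions $\chi\ge0$, each compactly supported in such a ball, whose $\Lambda^*$-translates sum to one. By \eqref{eq:floquet}, $u_m$ is the sum of the terms
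\[
u_m^\chi:=\frac1{|Y^*|}\int_{\R^n}\chi(\alpha)E(\alpha)\widehat u(\alpha)e^{\ii\alpha\cdot m}d\alpha .
\]
Fix $\chi$ and one of its directions $\theta=\pm v^i$. Put $\mathcal R_\tau(\alpha):=A_\emptyset(\alpha+\ii\tau\theta)^{-1}$ for $0<\tau<r/2$.

\step{Step 1: Limiting absorption.}
We claim that $\chi\mathcal R_\tau f\to\chi\widehat u$ in $L^1(\R^n;\cH)$ as $\tau\to0$. By \eqref{eq:freedom},
\begin{equation}\label{eq:lap}
\mathcal R_\tau f-\widehat u=\mathcal R_\tau\bigl(A_\emptyset(\alpha)-A_\emptyset(\zeta)\bigr)\widehat u .
\end{equation}
The numbers $b_\eta(\alpha)$ and $b_\eta(\zeta)$ lie in the same closed quadrant. Hence,
\[
|b_\eta(\zeta)-b_\eta(\alpha)|\le C\tau|t_\eta(\zeta)|^{-1/2}.
\]
Moreover, $|t_\eta(\alpha)|\le C|t_\eta(\zeta)|$. By \eqref{eq:b} and \eqref{eq:mourre}, the norm of \eqref{eq:lap} is at most
\[
C\Bigl(1+\sum_J|t_\eta(\alpha)|^{-1/4}\Bigr)\|\widehat u(\alpha)\| .
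\]
This is a product of two locally square integrable functions, since $\nabla t_\eta\ne0$.

On each real line parallel to $\theta$, the family $A_\emptyset$ continues holomorphically across the real axis, except at the zeros of the $t_\eta$. It is invertible for $\tau>0$. By the analytic Fredholm theorem, $A_\emptyset(\alpha)$ is invertible at all but countably many points of the line. So \eqref{eq:lap} tends to zero a.e., and dominated convergence proves the claim.

\step{Step 2: Kernel bounds.}
Let $g_\tau(y):=\int\chi(\alpha)\mathcal R_\tau(\alpha)e^{\ii\alpha\cdot y}d\alpha$. We show that, uniformly in $\tau$,
\begin{equation}\label{eq:kernel}
\|g_\tau(y)\|\le C_k\bigl(1+(\theta\cdot y)_+\bigr)^{-k},\qquad y\in\R^n .
\end{equation}
Let $\psi\in C_c^\infty(-r/2,r/2)$ equal one near zero, and put
\[
\Psi(\alpha,s):=\psi(s)\sum_{j=0}^k\frac{(\ii s\partial_\theta)^j\chi(\alpha)}{j!}.
\]
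Then $(\partial_s-\ii\partial_\theta)\Psi=\mathcal O(s^k)$, while $\partial_s-\ii\partial_\theta$ annihilates $\mathcal R_{\tau+s}(\alpha)e^{\ii(\alpha+\ii s\theta)\cdot y}$. Integration by parts gives
\[
g_\tau(y)=-\int_0^{r/2}\!\!\int\bigl((\partial_s-\ii\partial_\theta)\Psi\bigr)\,\mathcal R_{\tau+s}\,e^{\ii\alpha\cdot y-s\theta\cdot y}\,d\alpha\,ds .
\]
Since $\|\mathcal R_{\tau+s}\|\le C/s$, this proves \eqref{eq:kernel} for $\theta\cdot y\ge0$. For $\theta\cdot y<0$, write
\[
g_\tau(y)=g_\tau(-y)^*+2\ii\int\chi\,\Im\mathcal R_\tau\,e^{\ii\alpha\cdot y}d\alpha .
\]
By \eqref{eq:mourre}, the operator $P:=C\tau\mp\Im\mathcal R_\tau$ is nonnegative. The Cauchy--Schwarz inequality therefore gives
\[
\Bigl\|\int\chi Pe^{\ii\alpha\cdot y}d\alpha\Bigr\|\le\Bigl\|\int\chi P\,d\alpha\Bigr\|\le C+\|g_\tau(0)\|\le C .
\]
This completes the proof of \eqref{eq:kernel}.

On the support of $\chi$, the smooth factors $E(\alpha)$ and $\iota E(-\alpha)$ coincide with Fourier transforms of operator-valued Schwartz functions. Convolution with such functions preserves \eqref{eq:kernel}. The same bound thus holds for
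\[
\Gamma_\tau(y):=\frac1{|Y^*|}\int\chi(\alpha)E(\alpha)\mathcal R_\tau(\alpha)\iota E(-\alpha)e^{\ii\alpha\cdot y}d\alpha .
\]

\step{Step 3: Iteration.}
By Step 1, $u_m^\chi=\lim_{\tau\to0}\sum_{m'}\Gamma_\tau(m-m')F_{m'}$. If $\theta\cdot m\ge2R$, we split the sum at $|m'|=R$ and use \eqref{eq:cubic}. This gives
\[
\|u_m^\chi\|\le C\mu(R)\sum_{|m'|\ge R}\|u_{m'}\|^2+C_kR^{-k}.
\]
The vectors $v^i$ form a basis. Hence, there is $C_2>2$ such that, if $|m|\ge C_2R$, each $\chi$ has a direction with $\theta\cdot m\ge2R$. Therefore,
\[
\mu(C_2R)\le o(1)\,\mu(R)+C_kR^{-k}.
\]
For large $R$, the function $\phi(R):=R^k\mu(R)$ satisfies $\phi(C_2R)\le\frac12\phi(R)+C_k'$. It is therefore bounded.
\end{proof}

In particular, $\widehat u$ and $f$ are continuous, and \eqref{eq:fibre} and \eqref{eq:freedom} hold pointwise.

\subsection{Exponential decay}

The constant $C_2$ above may be large, and a large constant would yield only stretched exponential decay. That is not enough for analyticity. We now replace $C_2$ by $2$, using Lemma~\ref{lem:general}.

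\begin{proposition}[Exponential decay]\label{prop:exp}
There are $c,C>0$ such that $\mu(R)\le Ce^{-cR}$.
\end{proposition}

\begin{proof}
Let $\vartheta_0$ be the constant of Lemma~\ref{lem:two}. At each $\alpha_0\in Y^*$, choose an orthonormal basis of admissible directions. Let $c_0$ be as in Lemma~\ref{lem:general}(ii) for these directions and their negatives, and set
\[
\vartheta:=\vartheta_0c_0/16 .
\]
Choose $r\le\min(1/6,c_0/4)$ such that Lemma~\ref{lem:general}(i) holds with this $\vartheta$, and such that all $A_I$ are defined for $|a|,\tau\le4r$. Finitely many of the balls $|\alpha-\alpha_0|<r/2$ cover $Y^*$. Let $c_1$ be the minimum of $r^2/8$ over this cover.

\step{Step 1: Truncation.}
For large $R$, put
\[
\eps:=\mu(R)^{2.9}+e^{-c_1R},\qquad M:=\eps^{-1/100},\qquad\tau_0:=1/M .
\]
By Proposition~\ref{prop:poly}, $M\ge R$. Let $\psi$ be a smooth function on $\R^n$ that equals one on the unit ball and vanishes outside the ball of radius $2$. Let $U$ be the Floquet transform of $\psi(x_\ell/M)u$, and put
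\[
G(\zeta):=\iota E(-\zeta)\sum_{|m|<R}F_me^{-\ii\zeta\cdot m}.
\]
Both functions are entire. By Proposition~\ref{prop:poly} and \eqref{eq:cubic},
\[
\sum_{|m|\ge M/2}\|u_m\|\le CM^{-100}=C\eps,\qquad\sum_{|m|\ge R}\|F_m\|\le C\mu(R)^{2.9}\sum_m\|u_m\|^{0.1}\le C\eps .
\]
Hence, for $\alpha$ in a bounded set and $0\le\tau\le1$,
\begin{equation}\label{eq:UG}
\|U(\alpha)-\widehat u(\alpha)\|+\|G(\alpha)-f(\alpha)\|\le C\eps,\qquad\|U(\zeta)\|\le Ce^{2M\tau},\qquad\|G(\zeta)\|\le Ce^{R\tau}.
\end{equation}

\step{Step 2: Gaussian localization.}
Let $|m|\ge2R$. The function $E(\alpha)U(\alpha)e^{\ii\alpha\cdot m}$ is bounded and periodic, and convolution with a normalized Gaussian preserves its mean. By \eqref{eq:floquet}, $u_m$ is, up to $\mathcal O(\eps)$, the average over $\alpha'\in Y^*$ of
\begin{equation}\label{eq:gauss}
\int_{\R^n}W(\alpha)U(\alpha)\,d\alpha,\qquad W(\zeta):=(R/\pi)^{n/2}e^{\ii\zeta\cdot m-R(\zeta-\alpha')\cdot(\zeta-\alpha')}E(\zeta).
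\end{equation}
Fix $\alpha'$, and choose a centre $\alpha_0$ of the cover with $|\alpha'-\alpha_0|<r/2$. One of the chosen directions, or its negative, satisfies $\theta\cdot m\ge\sqrt2R\ge4R/3$. Write
\[
a=y\theta+s\theta^\perp,\qquad z=y+\ii\tau,
\]
where $s$ is absent if $n=1$. The complement of the box $|y|,|s|\le r$ contributes at most $Ce^{-Rr^2/8}\le C\eps$ to \eqref{eq:gauss}.

We fix $|s|\le r$ and regard everything as a function of $z$ in the rectangle $|y|\le r$, $0\le\tau\le r$. Since $\tau\le1/6$,
\[
\|W(z)\|\le CR\,e^{-7R\tau/6-R|\alpha-\alpha'|^2}.
\]
It follows that
\begin{equation}\label{eq:W}
e^{R\tau}\|W(z)\|\le\begin{cases}CM&\text{in the rectangle},\\ CM\eps&\text{on its top and lateral sides}.\end{cases}
\end{equation}
In Steps 3--5, we prove that, uniformly in $s$, $\alpha'$ and $m$,
\begin{equation}\label{eq:goal}
\Bigl\|\int_{-r}^rW(y)U(y)\,dy\Bigr\|\le C\eps^{0.94}.
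\end{equation}

\step{Step 3: Subdivision of the rectangle.}
Divide $[-r,r]$ into at most $CM$ intervals $X_p$ of length at most $\tau_0$. Let $y_p$ be their midpoints, and let $a_p$ be the corresponding values of $a$. Put
\[
l_p:=\tfrac12c_0|a_p|,\qquad\tau_p:=\max(\tau_0,2\vartheta|a_p|)<r .
\]
The rectangle is the union of the strip $\tau\le\tau_0$, the columns $\mathcal Q_p:=X_p\times[\tau_0,\tau_p]$, and the upper region
\[
\mathcal Q_\infty:=\bigcup_pX_p\times[\tau_p,r].
\]
We discard the columns with $\tau_p=\tau_0$. For the remaining ones, $\tau_0<\tau_p=\vartheta_0l_p/4$. In particular,
\begin{equation}\label{eq:column}
|z-y_p-\ii\tau_0|\le\vartheta_0l_p/2\qquad\text{for }z\in\mathcal Q_p .
\end{equation}
Let $\mathcal B_p$ be the closed upper half-disc with centre $y_p+\ii\tau_0$ and radius $l_p$. Set $I_p:=I(a_p)$ and
\[
H_p:=A_{I_p}^{-1}G\quad\text{on }\mathcal B_p,\qquad H_\infty:=A_\emptyset^{-1}G\quad\text{on }\mathcal Q_\infty .
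\]
Lemma~\ref{lem:general}(ii) applies on $\mathcal B_p$, where $\tau\le2l_p$. Lemma~\ref{lem:general}(i) applies on $\mathcal Q_\infty$, because $\vartheta|a|\le\vartheta|a_p|+\vartheta\tau_0\le\tau_p$ over $X_p$. Both inverses have norm at most $CM$. Thus, $H_p$ and $H_\infty$ are holomorphic and bounded by $CMe^{R\tau}$.

\step{Step 4: The jumps are small.}
By \eqref{eq:fibre}, \eqref{eq:freedom} and \eqref{eq:UG}, the functions
\[
A_{I_p}U-G\qquad\text{and}\qquad T_\eta U\quad(\eta\in I_p)
\]
are $\mathcal O(\eps)$ on the real interval $|y-y_p|\le2l_p$. Above it, they are holomorphic and $\mathcal O(e^{2M\tau})$. Apply Lemma~\ref{lem:two} on half-discs of radius $l_p$ centred at real points with $|y-y_p|\le l_p$. Since $\tau_0\le\vartheta_0l_p$ and $M\tau_0=1$, these functions are $\mathcal O(\eps^{0.99})$ on the diameter of $\mathcal B_p$. Applying $A_{I_p}^{-1}$, we obtain
\begin{equation}\label{eq:base}
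\|H_p-U\|+\sum_{\eta\in I_p}|T_\eta H_p|\le CM\eps^{0.99}\qquad\text{on the diameter of }\mathcal B_p .
\end{equation}
The same argument for $A_\emptyset U-G$, with half-discs of radius $r$, gives
\begin{equation}\label{eq:base2}
\|H_\infty-U\|\le CM\eps^{0.99}\qquad\text{on }\mathcal Q_\infty\cap\{\tau=\tau_0\}.
\end{equation}

Next, apply Lemma~\ref{lem:two} to $T_\eta H_p$ on $\mathcal B_p$. By \eqref{eq:column} and \eqref{eq:base},
\[
|T_\eta H_p|\le CM\eps^{0.98}e^{R\tau}\qquad\text{on }\mathcal Q_p,\quad\eta\in I_p .
\]
The operator $A_\emptyset-A_{I_p}$ is a bounded combination of the $T_\eta^*T_\eta$ with $\eta\in I_p$. Hence,
\begin{equation}\label{eq:top}
\|H_p-H_\infty\|=\|A_\emptyset^{-1}(A_\emptyset-A_{I_p})H_p\|\le CM^2\eps^{0.98}e^{R\tau}\qquad\text{on }\mathcal Q_p\cap\mathcal Q_\infty .
\end{equation}

Finally, let $\mathcal Q_p$ and $\mathcal Q_{p'}$ be adjacent columns. We have $|y_p-y_{p'}|\le\tau_0$, $l_{p'}\ge l_p-\tau_0$ and $\tau_0\le l_p/4$. So the half-disc with centre $y_p+\ii\tau_0$ and radius $l_p/2$ lies in $\mathcal B_p\cap\mathcal B_{p'}$. On its diameter, both $H_p$ and $H_{p'}$ are close to $U$ by \eqref{eq:base}. Lemma~\ref{lem:two} and \eqref{eq:column} give
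\begin{equation}\label{eq:side}
\|H_p-H_{p'}\|\le CM\eps^{0.98}e^{R\tau}\qquad\text{on }\mathcal Q_p .
\end{equation}

\step{Step 5: Contour deformation.}
Apply Cauchy's theorem to $WU$ on the strip, to $WH_p$ on each column, and to $WH_\infty$ on each rectangle $X_p\times[\tau_p,r]$. Adding the results, we express the integral in \eqref{eq:goal} as a sum of integrals over the interior edges and over the top and lateral sides.

The interior edges have total length at most $CM$, and the integrand on them is $W$ times a jump. By \eqref{eq:W} and \eqref{eq:base}--\eqref{eq:side}, they contribute at most
\[
CM\cdot M\cdot M^2\eps^{0.98}=C\eps^{0.94}.
\]
By \eqref{eq:W}, the top and lateral sides contribute at most $CM^2\eps$. This proves \eqref{eq:goal}.

\step{Step 6: Iteration.}
Integrating in $s$ and $\alpha'$ gives $\mu(2R)\le C\eps^{0.94}$. Thus, for all large $R$,
\[
\mu(2R)\le C_3\bigl(\mu(R)^{2.7}+e^{-c_2R}\bigr),\qquad c_2:=0.94\,c_1 .
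\]
Choose $R_0$ so large that $q:=\max(\mu(R_0),e^{-c_2R_0/4})$ satisfies $q<1$ and $2C_3q^{0.7}\le1$. If $\mu(2^jR_0)\le q^{2^j}$, then
\[
\mu(2^{j+1}R_0)\le2C_3q^{2.7\cdot2^j}\le q^{2^{j+1}}.
\]
The bound therefore holds for all $j\ge0$. Since $\mu$ is nonincreasing, it decays exponentially.
\end{proof}

\subsection{The nonexistence theorem}

\begin{theorem}[Absence of finite-energy nonlinear BICs]\label{thm:main}
Let $d\in\{2,3\}$, and let the resonators and the parameters $\delta,c_b>0$ be arbitrary. The set $\mathcal E$ of Definition~\ref{def:regular} does not depend on $\sigma$ and has no accumulation point in $(0,\infty)$. For every $\omega\in(0,\infty)\setminus\mathcal E$ and every bounded $\sigma$ that vanishes outside $\cD$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Every non-radiating localized state vanishes identically.
\item Equation \eqref{eq:main} has no nontrivial solution in $H^1(\R^d)$.
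\item If $\sigma$ is real, there is no nontrivial outgoing localized state.
\end{enumerate}
\end{theorem}

\begin{proof}
The statement on $\mathcal E$ is Proposition~\ref{prop:discrete}. Let $u$ be non-radiating. By Proposition~\ref{prop:exp} and the trace theorem, $e^{c|x_\ell|}u(\cdot,\pm h)\in L^2(\R^n)$ for some $c>0$. Hence, $\widetilde u(\cdot,\pm h)$ is real analytic on $\R^n$. It vanishes for $|\xi|<\omega$, and therefore everywhere. By \eqref{eq:evan}, $u=0$ for $|x_d|>h$. Lemma~\ref{lem:ucp} now gives (i).

Solutions of finite energy are non-radiating, which proves (ii). For (iii), multiply \eqref{eq:main} by $\overline u$, integrate over $\Sl$, and take the imaginary part. For an outgoing state, this gives
\[
\sum_\pm\int_{|\xi|<\omega}\sqrt{\omega^2-|\xi|^2}\,|\widetilde u(\xi,\pm h)|^2d\xi=0 .
\]
The state is thus non-radiating, and (i) applies.
\end{proof}

\begin{remark}[Other media]
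The nonlinearity enters the decay estimates only through \eqref{eq:cubic}. The theorem therefore holds for any term that is supported in $\cD$ and bounded pointwise by $C|u|^3$, including saturable nonlinearities. The piecewise constant form of $\rho$ and $\kappa$ is used only in Lemma~\ref{lem:ucp}. Without it, for periodic coefficients that are bounded above and below by positive constants and equal one for $|x_d|>h/2$, we still obtain $u=0$ for $|x_d|>h$.
\end{remark}

\section{Radiating solitons in high-contrast configurations}\label{sec:solitons}

We now show that localized states exist once radiation is allowed. We first construct them for general resonators, and then estimate their radiation near a band edge.

\begin{assumption}\label{ass:sign}
The Kerr coefficient equals a real constant $\sigma_j$ on $D_j+\Lambda$. The $\sigma_j$ are not all zero, and $\varsigma\sigma_j\ge0$ for all $j$, with a fixed sign $\varsigma=\pm1$.
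\end{assumption}

Any solution $u\in H^1(\Sl)$ of \eqref{eq:weak} extends to a localized state. The extension is given by \eqref{eq:evan} for $|\xi|>\omega$, and by
\[
\widetilde u(\xi,x_d)=\widetilde u(\xi,\pm h)\cos\bigl(\sqrt{\omega^2-|\xi|^2}\,(|x_d|-h)\bigr),\qquad|\xi|<\omega,\quad\pm x_d\ge h .
\]
Its incoming and outgoing parts have equal amplitude. We measure them by
\[
\Rad(u):=\Bigl(\sum_\pm\int_{|\xi|<\omega}|\widetilde u(\xi,\pm h)|^2d\xi\Bigr)^{1/2}.
\]
The extension is non-radiating exactly when $\Rad(u)=0$.

\subsection{Existence of solitons}

Let $\mathcal A:H^1(\Sl)\to H^1(\Sl)'$ be the operator of the form $\mathfrak a$. It preserves real functions. With $Q:=(\omega^2\kappa^{-1}|\sigma|)^{1/4}$, a real function solves \eqref{eq:weak} if and only if $\mathcal Au=\varsigma Q^4u^3$. When $\mathcal A$ is invertible, we define
\[
\mathcal K:=\varsigma Q\mathcal A^{-1}Q:L^{4/3}(\Sl;\R)\to L^4(\Sl;\R),\qquad\gamma:=\sup_{\|v\|_{4/3}=1}\int_\Sl v\,\mathcal Kv\,dx .
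\]

\begin{lemma}[Dual variational construction]\label{lem:dual}
Under Assumption~\ref{ass:sign}, suppose that $\mathcal A$ is invertible and $\gamma>0$. Then \eqref{eq:weak} has a real solution with $0<\|Qu\|_4\le\gamma^{-1/2}$.
\end{lemma}

\begin{proof}
The operator $\mathcal K$ is bounded and symmetric. Ekeland's principle \cite{Ekeland} on the unit sphere of $L^{4/3}$ gives a maximizing sequence with $\mathcal Kv_i-\gamma v_i^{1/3}\to0$ in $L^4$. The functions $w_i:=\mathcal A^{-1}Qv_i$ are bounded in $H^1(\Sl)$, and $\|Qw_i\|_4\to\gamma$. As in \cite{Lions}, the Sobolev inequality on each cell gives
\[
\|Qw_i\|_4^4\le C\|w_i\|_{H^1(\Sl)}^2\sup_m\|(Qw_i)_m\|_{L^4(\Omega_h)}^2 .
\]
After lattice translations and passage to a subsequence, $v_i\rightharpoonup v$ and $w_i\rightharpoonup w=\mathcal A^{-1}Qv$. The embedding $H^1(\Omega_h)\subset L^4(\Omega_h)$ is compact. So $Qw_i\to Qw\ne0$ in $L^4$ on bounded sets, and consequently $v=(\varsigma Qw/\gamma)^3$. It follows that $\mathcal Aw=\varsigma\gamma^{-3}Q^4w^3$. The function $u:=\gamma^{-3/2}w$ solves \eqref{eq:weak}, and $\|Qu\|_4=\gamma^{-1/2}\|v\|_{4/3}^{1/3}\le\gamma^{-1/2}$.
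\end{proof}

\begin{theorem}[Subwavelength solitons exist and radiate]\label{thm:solitons}
Under Assumption~\ref{ass:sign}, there are $C_0>0$ and $\omega_1\in(0,\pi/L)$, depending only on the geometry and $c_b$, with the following property. If $\delta\le1$ and $C_0\sqrt\delta<\omega<\omega_1$, then $\omega$ is regular, and \eqref{eq:main} has a real localized state $u$ with $\Rad(u)>0$.
\end{theorem}

\begin{proof}
Choose real functions $\varphi_j$ with disjoint compact supports in the interior of $\Omega_h$, smooth and equal to one on $D_j$. Let $\mathcal X$ be the closed span in $H^1(\Sl)$ of their lattice translates. Let $\mathcal Z$ consist of the functions with zero mean on every resonator. Then $H^1(\Sl)=\mathcal X\oplus\mathcal Z$.

On $\mathcal Z$, the Poincar\'e inequalities on each resonator and on each cell give
\[
\int_\Sl\kappa^{-1}|u|^2\le C\int_\Sl\rho^{-1}|\nabla u|^2,
\]
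uniformly for $\delta\le1$. Hence, $\mathfrak a$ is coercive on $\mathcal Z$ if $\omega<\omega_1$ and $\omega_1$ is small. On $\mathcal X$, the boundary term vanishes, and so does the gradient in $\cD$. Therefore,
\[
\mathfrak a(u,u)\le(C-c\,\omega^2/\delta)\|u\|_{H^1(\Sl)}^2,\qquad u\in\mathcal X,
\]
and $-\mathfrak a$ is coercive on $\mathcal X$ if $\omega>C_0\sqrt\delta$. For $u=u_{\mathcal X}+u_{\mathcal Z}$,
\[
\Re\mathfrak a(u,u_{\mathcal Z}-u_{\mathcal X})=\mathfrak a(u_{\mathcal Z},u_{\mathcal Z})-\mathfrak a(u_{\mathcal X},u_{\mathcal X}).
\]
Thus, the self-adjoint operator $\mathcal A$ is bounded below, and hence invertible. The same argument for $\alpha$-quasiperiodic functions on $\Omega_h$ shows that every $A(\alpha)$ is invertible. By Remark~\ref{rem:gap}, $\omega$ is regular.

Next, we check that $\gamma>0$. Choose $j$ with $\sigma_j\ne0$. If $\varsigma=1$, take a real $w\in C_c^\infty(D_j)\setminus\{0\}$ with zero mean, and let $v:=Q^{-1}\mathcal Aw$, which is supported in $D_j$. Then $\int v\mathcal Kv=\mathfrak a(w,w)>0$. If $\varsigma=-1$, let $v$ be supported in $D_j$ with $Qv=1$ there, and put $w:=\mathcal A^{-1}Qv$. Then $\mathfrak a(w,\cdot)$ vanishes on $\mathcal Z$, so
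\[
\int v\mathcal Kv=-\mathfrak a(w,w)=\mathfrak a(w_{\mathcal Z},w_{\mathcal Z})-\mathfrak a(w_{\mathcal X},w_{\mathcal X})>0 .
\]
Lemma~\ref{lem:dual} gives a nontrivial solution, and Theorem~\ref{thm:main} gives $\Rad(u)>0$.
\end{proof}

\subsection{Radiation beyond all orders}

\begin{theorem}[Nonzero radiation smaller than every power]\label{thm:beyond}
Let $N=1$ and $\sigma_1<0$, and let $D$ be invariant under each reflection $x_i\mapsto-x_i$, $1\le i\le n$. Fix $\delta$ sufficiently small. Then there are $\omega_*\in(0,C_0\sqrt\delta]$ and real localized states $u_\omega$, for $\omega_*<\omega<\omega_1$, such that, as $\omega\downarrow\omega_*$,
\[
\mathfrak t_\omega:=\|u_\omega\|_{L^4(\cD)}\to0,\qquad0<\Rad(u_\omega)\le C_k\,\mathfrak t_\omega^{\,k}\quad\text{for every }k\ge1 .
\]
\end{theorem}

\begin{proof}
\step{Step 1: The band edge.}
For $\omega<\omega_1$, let $q(\alpha,\omega)$ be the minimum of $\langle A(\alpha)w,w\rangle$ over those $w$ for which $E(\alpha)w$ has mean one on $D$. The form is coercive when this mean is zero, as in the preceding proof. Hence, the minimizer $w_\alpha$ exists and is unique. The function $q$ is continuous, strictly decreasing in $\omega$, and smooth away from the thresholds. The Euler--Lagrange equation is
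\begin{equation}\label{eq:EL}
\langle A(\alpha)w_\alpha,w\rangle=\frac{q(\alpha,\omega)}{|D|}\int_D\overline{E(\alpha)w}\,dx,\qquad w\in\cH .
\end{equation}
It shows that $A(\alpha)$ is invertible when $q\ne0$.

Let $\alpha_*:=(\pi/L,\dots,\pi/L)$. A nonzero antiperiodic function is not constant, so $q(\alpha_*,0)>0$. Testing with $E(-\alpha_*)\varphi_1$ gives $q(\alpha_*,\omega)<0$ for $\omega>C_0\sqrt\delta$. For small $\delta$, there is thus a unique $\omega_*\in(0,C_0\sqrt\delta]$ with $q(\alpha_*,\omega_*)=0$, and $\omega_*<\omega_1$. We claim that
\begin{equation}\label{eq:edge}
q(\alpha,\omega_*)<0\qquad\text{for }\alpha\in Y^*\setminus(\alpha_*+\Lambda^*).
\end{equation}

If $|\alpha|\le\omega_*$, take $w:=e^{-\ii\varphi_1\alpha\cdot x_\ell}$. Then $E(\alpha)w=1$ on $D$, and $w=1$ near $\partial\Omega_h$. The boundary term vanishes, and
\[
q(\alpha,\omega_*)\le C|\alpha|^2-\frac{\omega_*^2|D|}{\delta c_b^2}<0
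\]
for small $\delta$.

If $|\alpha|>\omega_*$, all orders are evanescent. Then $q(\alpha,\omega_*)$ is the minimum of
\[
\int_\Omega\bigl(\rho^{-1}|\nabla\psi|^2-\omega_*^2\kappa^{-1}|\psi|^2\bigr)dx
\]
over the $\alpha$-quasiperiodic $\psi\in H^1(\Omega)$ with mean one on $D$. By uniqueness, the minimizer $\psi_*$ for $\alpha_*$ is even in each $x_i$, $i\le n$. Being antiperiodic, it vanishes on the lateral faces of $\Omega$. It is therefore admissible for $\alpha$, and $q(\alpha,\omega_*)\le0$.

If equality holds, $\psi_*$ is also the minimizer for $\alpha$. By \eqref{eq:EL}, its $\alpha$-quasiperiodic and antiperiodic extensions both solve the linear equation in $\R^d$. They agree on $\Omega$, so they agree everywhere by Lemma~\ref{lem:ucp}. This forces $\alpha\in\alpha_*+\Lambda^*$ and proves \eqref{eq:edge}.

For $\omega_*<\omega<\omega_1$, we conclude that $q(\cdot,\omega)<0$. Hence, $\mathcal A$ is invertible and $\omega$ is regular.

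\step{Step 2: Solitons of small amplitude.}
Let $v$ be supported in $\cD$, with $Qv$ equal to a real constant $c_m$ on $D+m$. By \eqref{eq:EL} and Parseval's identity,
\[
\int v\mathcal Kv=\frac{|D|^2}{|Y^*|}\int_{Y^*}\frac{\bigl|\sum_mc_me^{-\ii\alpha\cdot m}\bigr|^2}{|q(\alpha,\omega)|}\,d\alpha .
\]
In particular, $\gamma>0$. Choose $c_m:=e^{\ii\alpha_*\cdot m}g(m/R)$, where $g\ne0$ is a real Schwartz function with compactly supported Fourier transform. The numerator is supported within distance $C/R$ of $\alpha_*+\Lambda^*$. There, $|q(\alpha,\omega_*)|\le CR^{-2}$, because $\alpha_*$ is a smooth maximum point. For large $R$, we have $\sum c_m^2\asymp R^n$ and $\|v\|_{4/3}^2\asymp R^{3n/2}$. Therefore,
\[
\liminf_{\omega\downarrow\omega_*}\gamma\ge cR^{2-n/2}.
\]
Letting $R\to\infty$ shows that $\gamma\to\infty$. Lemma~\ref{lem:dual} gives solutions $u=u_\omega$ with $\mathfrak t_\omega\to0$, and Theorem~\ref{thm:main} gives $\Rad(u_\omega)>0$.

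\step{Step 3: Smallness of the radiation.}
For small $r>0$, let $P_r$ multiply the Floquet transform by a smooth periodic function. We take this function equal to one within distance $r/2$ of $\alpha_*+\Lambda^*$, and supported within distance $r$. The operator $P_r$ is a summable combination of lattice translations. It is thus bounded on $L^4(\cD)$ and commutes with $\mathcal A$. By \eqref{eq:edge} and continuity, $\mathcal A^{-1}(1-P_r):H^1(\Sl)'\to H^1(\Sl)$ is bounded uniformly as $\omega\downarrow\omega_*$.

Write $F[u]:=\omega^2\kappa^{-1}\sigma|u|^2u$. The function $F[P_ru]$ is a superposition of quasiperiodic functions with parameters $\alpha^1+\alpha^2-\alpha^3$, where each $\alpha^i$ is within $r$ of $\alpha_*$. Hence, $(1-P_{6r})F[P_ru]=0$. H\"older's inequality gives
\[
\|(1-P_{6r})u\|_{H^1(\Sl)}\le C_r\|F[u]-F[P_ru]\|_{L^{4/3}(\cD)}\le C_r\,\mathfrak t_\omega^2\,\|(1-P_r)u\|_{L^4(\cD)}.
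\]
Fix $r$ so small that the symbol of $P_r$ vanishes for $|\alpha|\le\omega_1$. Apply the last inequality $k$ times, starting from $6^{-k}r$, and use $H^1(\Sl)\subset L^4(\Sl)$. This yields $\|(1-P_r)u\|_{H^1(\Sl)}\le C_k\mathfrak t_\omega^{2k+1}$. Since $\Rad(u)=\Rad((1-P_r)u)$, the trace theorem completes the proof.
\end{proof}

\section{Concluding remarks}

We have shown that the nonlinear BICs of an open metascreen cannot be confined along the screen, apart from a discrete set of frequencies. A Kerr nonlinearity does produce solitons, and their radiation can be smaller than every power of the amplitude. At a regular frequency it is never zero, whatever the symmetry of the resonators.

Two questions remain. The first concerns the frequencies in $\mathcal E$. At a band edge in dimension two, the envelope equation $u''=u^3$ has the square integrable tail $\sqrt2/x$. This suggests that excluding such frequencies requires a different argument from Proposition~\ref{prop:poly}. The second is to find an explicit lower bound for the radiation in Theorem~\ref{thm:beyond}, which would limit the quality factor of a soliton on a screen. It would also be of interest to treat Maxwell's equations and chains of resonators in $\R^3$.

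\appendix

\section{Auxiliary proofs}\label{app:proofs}

We use two standard facts \cite{vdD,vdDM}. Sets defined by finitely many equations and inequalities between real analytic functions on a compact box, and their projections, are definable in the o-minimal structure $\R_{\rm an}$. Moreover, finitely many definable sets admit a common finite decomposition into cylindrical $C^1$ cells. Each cell projects onto a point or an open interval of the first coordinate axis. In the second case, every point of the cell lies on a $C^1$ curve in the cell that is parametrized by the first coordinate.

\begin{proof}[Proof of Proposition~\ref{prop:discrete}]
By compactness, it suffices to work near one point $(\bar\alpha,\bar\omega)$. We show that, in a small box around it, Mourre directions exist except at finitely many values of $\omega$.

\step{Step 1: Finite-dimensional reduction.}
Let $\bar J$, $\bar K$ and $\bar B(\alpha,\omega)$ be the objects attached to $(\bar\alpha,\bar\omega)$, with $\omega$ now variable. For small $b\in\R^{\bar J}$, put
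\[
\mathbf A(\alpha,\omega,b):=\bar B(\alpha,\omega)+\sum_{\eta\in\bar J}b_\eta T_\eta^*T_\eta .
\]
This family is real analytic. It equals $A(\alpha)$ when $b_\eta=(t_\eta)_+^{1/2}$. Let $P$ be the orthogonal projection onto $\bar K$, and let $P':=1-P$. The operator $P'\mathbf AP'$ is invertible on $\bar K^\perp$. The map
\[
\Phi:=1-(P'\mathbf AP')^{-1}P'\mathbf A:\bar K\to\cH
\]
is analytic and injective, and $\ker\mathbf A=\Phi(\ker P\mathbf A\Phi)$. At a nearby point, $J\subset\bar J$, and $K_0$ is the image under $\Phi$ of the kernel of the finite matrix
\begin{equation}\label{eq:matrix}
\bigl(P\mathbf A\Phi,\ (T_\eta\Phi)_{\eta\in J}\bigr).
\end{equation}
Its rank is determined by the vanishing of minors. Hence, the sets on which $\dim K_0$ and the signs of the $t_\eta$ are prescribed are definable. Decompose them into $C^1$ cells, with $\omega$ as the first coordinate. We exclude the finitely many values of $\omega$ onto which a whole cell projects.

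\step{Step 2: Construction of a Mourre direction.}
Let $(\alpha_0,\omega)$ lie in the box, with $\omega$ not excluded. There is a $C^1$ curve $\omega'\mapsto\alpha(\omega')$ through this point along which the signs of the $t_\eta$ and $\dim K_0$ are constant. Put $v:=\alpha'(\omega)$. For $\eta\in J$, differentiating $|\alpha(\omega')+\eta|^2=\omega'^2$ gives
\[
(\alpha_0+\eta)\cdot v=\omega>0 .
\]
Along the curve, $A$ coincides with the operator $B$ attached to $(\alpha_0,\omega)$. The matrix \eqref{eq:matrix} is $C^1$ and has constant rank there. So every $w\in K_0$ extends to a $C^1$ family with $B(\alpha(\omega'),\omega')w(\omega')=0$. We differentiate this identity and pair it with $w$. Since each $\sqrt{t_\eta}$ decreases with $\omega$, we obtain
\[
\langle\partial_vB\,w,w\rangle=-\langle\partial_\omega B\,w,w\rangle\ge2\omega\int_{\Omega_h}\kappa^{-1}|w|^2dx .
\]
If $J\ne\emptyset$ or $K_0\ne\{0\}$, then $v\neq0$, and $v/|v|$ is a Mourre direction. Otherwise, every direction is one.
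\end{proof}

\section{Auxiliary lemmas}

\begin{lemma}[Two-constants estimate]\label{lem:two}
There is an absolute constant $\vartheta_0\in(0,1/2)$ with the following property. Let $g$ take values in a Hilbert space, be holomorphic in the half-disc $\{|z|<l,\ \Im z>0\}$, and be continuous on its closure. Suppose that $\|g(z)\|\le C_*e^{\lambda\Im z}$ there, and that $\|g\|\le C_*\eps$ on the diameter, where $\lambda\ge0$ and $0<\eps\le1$. Then
\[
\|g(z)\|\le C_*\eps^{0.99}e^{\lambda\Im z}\qquad\text{for }|z|\le\vartheta_0l,\quad\Im z\ge0 .
\]
\end{lemma}

\begin{proof}
The function $\log\|e^{\ii\lambda z}g(z)/C_*\|$ is subharmonic and nonpositive, and it is at most $\log\eps$ on the diameter. It is therefore at most $\log\eps$ times the harmonic measure of the diameter. This measure depends only on $z/l$ and tends to one as $z/l\to0$.
\end{proof}

\begin{lemma}[Unique continuation]\label{lem:ucp}
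A weak solution of \eqref{eq:main} that vanishes on a nonempty open set vanishes identically. This includes the case $\sigma=0$.
\end{lemma}

\begin{proof}
Away from $\partial\cD$, we have $\Delta u\in L^2_{\rm loc}$, so $u\in H^2_{\rm loc}\subset L^\infty_{\rm loc}$. Hence, $|\Delta u|\le C|u|$ locally. By the classical unique continuation theorem \cite[Section~17.2]{Hor}, such a function vanishes on a connected open set if it vanishes on a nonempty open subset.

Near a point of $\partial\cD$, take a neighbourhood that the interface divides into two connected sides. If $u=0$ on one side, the weak formulation does not involve the coefficients of that side. So $u$ solves, in the whole neighbourhood, the equation with the constants $\rho$ and $\kappa$ of the other side. The preceding argument then shows that $u$ vanishes on the other side too. The set of points near which $u$ vanishes is thus open and closed in $\R^d$.
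\end{proof}

\end{document}
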